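\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Sp}{\mathcal S}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\eta}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\1}{\mathbf 1}
\newcommand{\negl}{O(\delta^\infty)}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\title{Nearcritical Percolation Exploration Paths\\ Determine Their Parameter on All RSW Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Aumann's conjecture that scaling limits of nearcritical percolation exploration paths with different parameters are mutually singular on every planar lattice to which Russo-Seymour-Welsh theory applies. No critical exponent has to be known, or even to exist. More strongly, we let the parameter vary continuously in space and show that a single path determines its value at every point it visits. The key step is a polynomial improvement of the inequality $\al_4\ge1+\al_2/2$ between the four-arm and two-arm exponents.
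\end{abstract}

\section{Introduction}

Besides its critical scaling limit, planar percolation has a family of nearcritical ones. They arise when the density approaches the critical point at the rate which keeps the characteristic length of order one. For site percolation on the triangular lattice these limits are unique. This is due to Garban, Pete and Schramm \cite{gps} for quad crossings, and to Yao \cite{yao} for loops and for the exploration path in a disc. On a general lattice one has only limit points.

Nolin and Werner \cite{nw} discovered that the nearcritical exploration path on the triangular lattice is singular with respect to ${\rm SLE}_6$. Aumann \cite{aum} extended this to any two different parameters, and conjectured that the same is true on other lattices. His proof requires bounds on the two-arm and four-arm probabilities with exponents satisfying $\al_4>1+\al_2/2$. On the triangular lattice this follows from the exact values \cite{sw}. Convergence to ${\rm SLE}_6$ has recently been announced for bond percolation on the square lattice \cite{oai}, which should give the same values for that model. But without conformal invariance, the best published bound we know of is the borderline case $\al_4\ge1+\al_2/2$. It goes back to O'Donnell and Servedio \cite{os} and to Garban \cite[Appendix B]{ss}; see van den Berg and Nolin \cite{bn} for its history, and \cite{rt} for strict inequalities between other arm exponents.

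Here we prove the conjecture, using nothing beyond the classical consequences of Russo-Seymour-Welsh (RSW) theory. It covers, for instance, site percolation on the square and on the hexagonal lattice. We also strengthen the conclusion, in a way that is new on the triangular lattice as well. The parameter may be any continuous function of the position, as envisaged in \cite{cfn}, and the domain may be any Jordan domain. We construct one measurable function of the path which returns the parameter at all points of the path, and which works for all parameters at once (Theorem~\ref{main}). Singularity follows, already for infinitesimal initial segments (Corollary~\ref{germ}). On the way we prove the missing strict inequality (Theorem~\ref{arm}).

The plan of adding up many small decisions of the path comes from \cite{nw} and \cite{aum}. The coarse-grained count in Section~\ref{s:arm} is Garban's, and Lemma~\ref{stab} adapts \cite[Lemma A.1]{ss} and plays the role of Aumann's quad crossing lemma. The new idea is to count only those decisions which are made in pockets that the path itself seals off.

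Section~\ref{s:not} contains the definitions and the results. Section~\ref{s:heu} explains the idea informally, and Section~\ref{s:proof} gives the proofs. Section~\ref{s:cons} draws two further consequences.

\section{Notation and Statement of the Main Theorem}\label{s:not}

A \emph{lattice} is a doubly periodic, locally finite tiling of the plane by polygons, three of which meet at each vertex. In a periodic way, each tile is declared permanently blue, permanently yellow or random. Random tiles are independently blue or yellow. This includes site percolation on a periodic planar graph (random tiles at the sites, yellow tiles in the faces) and bond percolation (blue tiles at the sites, random tiles on the bonds, yellow tiles in the faces). Let $p_c\in(0,1)$ be the critical probability of blue.

We write $B(x,r)$ for an open disc and $A(x;r,R)$ for an annulus. If $O$ is a disc, then $tO$ is the concentric disc with $t$ times its radius. Fix $r_0$ large compared with the tiles. For $j\in\{2,4\}$ and $r_0\le r\le R$, let $\al_j(r,R)$ be the critical probability that $A(0;r,R)$ is crossed by $j$ arms of alternating colours. At mesh size $\e$ we use $\al_j^\e(r,R):=\al_j(r/\e,R/\e)$. Fix numbers
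$$u_\e\asymp \e^2/\al_4^\e(r_0\e,1).$$
A \emph{field} is a bounded function $\la:\C\to\R$. Under $P^\la_\e$, the lattice is scaled by $\e$ and a random tile is blue with probability $p_c+u_\e\la(x)$, where $x$ is a marked point of the tile.

We say that the lattice is an \emph{RSW lattice} if the following standard estimates hold. They concern $P^\la_\e$ with $|\la|\le M$, small $\e$ and radii in $[r_0\e,1]$. The constants $c,C>0$ may depend on $M$. A \emph{tube} is a neighbourhood of a smooth simple arc.
\begin{itemize}
\item[(F1)] \emph{Box crossing.} For either colour, a lengthwise crossing of a tube of bounded aspect ratio, and a circuit in $A(x;r,2r)$, have probability at least $c$. Hence a monochromatic arm crosses $A(x;r,R)$ with probability at most $C(r/R)^c$.
\item[(F2)] \emph{Stability and quasi-multiplicativity.} The probability of $j$ alternating arms in $A(x;r,R)$ is comparable to $\al^\e_j(r,R)$. For $r\le s\le R$ we have $\al^\e_j(r,R)\asymp\al^\e_j(r,s)\al^\e_j(s,R)$. Moreover, $\al^\e_2(r,R)\ge c\,r/R$ and $\al^\e_4(r,R)\ge c(r/R)^{2-c}$.
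\item[(F3)] \emph{Arm separation.} Let $T_1,\dots,T_j$ be tubes attached to a disc $U$ of radius $s$, with widths and mutual distances at least $s/L$ and lengths at most $Ls$. Let $B(x,r)\subset\frac12U$. With probability at least $c_L\al_j^\e(r,s)$ there are $j$ arms of prescribed alternating colours from $B(x,r)$, such that the $i$-th one stays in $U\cup T_i$ and reaches the far end of $T_i$.
\item[(F4)] \emph{Tightness.} The laws of the exploration paths in a disc or half-disc are tight.
\end{itemize}
These estimates form Kesten's nearcritical theory \cite{kes87}, which rests on the RSW theorem \cite{kes82}. For inhomogeneous measures see Nolin \cite[Sections 3--7]{nol}, and \cite[Section 8.1]{nol} for other lattices. A derivation of arm separation from box crossing is also in \cite{gm}, and (F4) follows from (F1) by \cite{ab}. The estimates hold for site and bond percolation on the square, triangular and hexagonal lattices, and more generally in Kesten's setting of periodic planar graphs invariant under a reflection and under a rotation by an angle in $(0,\pi)$. From now on we work on an RSW lattice.

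Let $D$ be a bounded Jordan domain with distinct boundary points $a,b$. Let $D_\e$ be simply connected unions of tiles with boundary vertices $a_\e,b_\e$, whose two boundary arcs converge uniformly, as curves, to those of $(D,a,b)$. We colour the left arc blue and the right arc yellow. The \emph{exploration path} is the simple lattice path from $a_\e$ to $b_\e$ with blue on its left and yellow on its right. Its law under $P^\la_\e$ is denoted by $\G^\la_\e$. This is a measure on the space $\Sp$ of planar curves modulo reparametrisation, with the uniform metric.

\begin{thm}\label{main}
Every sequence of mesh sizes tending to zero has a subsequence $(\e_k)$ for which there is a Borel function $\Lambda:\Sp\times\overline D\to[-\infty,\infty]$ with the following property. Let fields $\la_k$ converge uniformly to a continuous field $\la$, and let $\G$ be any weak limit point of $\G^{\la_k}_{\e_k}$. Then, for $\G$-almost every $\g$,
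$$\Lambda(\g,x)=\la(x)\qquad\text{for all points $x$ of }\g.$$
The value $\Lambda(\g,x)$ does not change if a final piece of $\g$ not containing $x$ is removed.
\end{thm}

Note that $\Lambda$ depends neither on $\la$ nor on $\G$. Let $\g^{(n)}$ be the curve $\g$ stopped when it first reaches distance $1/n$ from $a$. Let $\A:=\bigcap_n\sigma(\g^{(n)})$ be the $\sigma$-algebra of infinitesimal initial segments.

\begin{corol}\label{germ}
Let $\mu_k\to\mu$ and $\la_k\to\la$ uniformly, where $\mu,\la$ are continuous fields with $\mu(a)\ne\la(a)$. Suppose that $\G^{\mu_k}_{\e_k}\to\G^\mu$ and $\G^{\la_k}_{\e_k}\to\G^\la$ weakly along some sequence $\e_k\to0$. Then $\G^\mu$ and $\G^\la$ are mutually singular, even when restricted to $\A$.
\end{corol}
\begin{proof}
Pass to a subsequence as in Theorem~\ref{main}. By (F1), with probability close to one, a blue crosscut of $D_\e$ of small diameter separates a fixed, much smaller neighbourhood of $a$ from $b_\e$. The exploration path crosses such a crosscut only once, at its end on the yellow arc. So almost surely the limit curve does not return to $a$, and $\Lambda(\g^{(n)},a)=\Lambda(\g,a)$ for all large $n$. Thus the $\A$-measurable variable $\limsup_n\Lambda(\g^{(n)},a)$ equals $\mu(a)$ under $\G^\mu$ and $\la(a)$ under $\G^\la$.
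\end{proof}

The paths in \cite{aum} are initial pieces of exploration paths in a half-disc. So, in view of (F4), the case of constant fields extends the main theorem of \cite{aum} and its corollary to all RSW lattices. The exponent hypothesis of \cite{aum} is replaced by the following inequality.

\begin{thm}\label{arm}
There are $\zeta>0$ and $C<\infty$ such that for all $r_0\le r\le R$,
$$\al_4(r,R)\le C\,(r/R)^{1+\zeta}\,\al_2(r,R)^{1/2}.$$
\end{thm}

\section{Heuristics}\label{s:heu}

This section is informal. We only introduce two quantities which are used later:
$$n_\delta:=\delta^{-2}\al_2^\e(\delta,1),\qquad \kappa(r,R):=\frac Rr\cdot\frac{\al_4(r,R)}{\al_2(r,R)^{1/2}},\qquad \kappa^\e(r,R):=\kappa(r/\e,R/\e).$$

The path visits about $n_\delta$ discs of radius $\delta$, and in each of them it decides between left and right. A change of the parameter biases every decision by about $\delta^2/\al_4^\e(\delta,1)$. The centred sum of the decisions fluctuates by $\sqrt{n_\delta}$. Hence the ratio of signal to noise is $1/\kappa^\e(\delta,1)$. On the triangular lattice this is about $\delta^{-1/8}$. In general the inequality of O'Donnell and Servedio only says that the ratio stays bounded from below, which is not enough.

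Now call a disc sealed if the strand arriving at it and the strand finally leaving it touch each other nearby, on both sides. A fixed proportion of the visited discs is sealed. A decision inside a sealed disc is still biased by the parameter, but it has no effect on the path at larger scales. So let $Z_\delta$ be the normalised sum of the decisions in sealed discs only. For widely separated scales $\delta_1\gg\dots\gg\delta_n$, the variables $Z_{\delta_i}$ are nearly orthogonal. Yet all of them are correlated with one and the same variable, the excess of blue along the path at a much finer scale $s$. The correlations are at least of order $\kappa^\e(s,\delta_i)$. By Bessel's inequality one of them is $O(n^{-1/2})$, and quasi-multiplicativity turns this into a power law. The same variables $Z_\delta$ then detect the parameter.

\section{Proof of the Main Theorem}\label{s:proof}

Section~\ref{s:frame} describes the path given its beginning and its end. Sections~\ref{s:one} and \ref{s:stab} treat one mesoscopic disc, and Section~\ref{s:many} sums over many discs. We prove Theorem~\ref{arm} in Section~\ref{s:arm} and Theorem~\ref{main} in Section~\ref{s:lim}.

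All fields are bounded by some fixed $M$, and we write $P$ and $E$ for $P^\la_\e$ and its expectation. Constants may depend on the lattice, on $M$ and on the macroscopic disc $O$ of Section~\ref{s:many}. Dependence on an integer parameter $K\ge10$ is shown by a subscript. Every estimate holds for $\delta$ small enough given $K$, and then for $\e$ small enough given $\delta$. We write $\negl$ for a quantity bounded by $C_{K,N}\delta^N$ for every $N$.

\subsection{Frames and Cores}\label{s:frame}

Let $B=B(z,r)$ with $r\le1$ and $\overline{2B}\subset D$. Suppose that a curve $\g$ with endpoints outside $\overline B$ meets $\overline B$, first at time $\sigma$ and last at time $\tau$. We call $v:=\g(\sigma)$ and $w:=\g(\tau)$ the \emph{tips}, the pair $(\g[0,\sigma],\g[\tau,1])$ the \emph{frame}, and $\g[\sigma,\tau]$ the \emph{core}.

For the exploration path, let $\F$ be the $\sigma$-algebra generated by the frame. A tile is \emph{exposed} if it borders an edge which the frame traverses at least partly. The frame takes a given value if and only if the exposed tiles have the corresponding colours. Given $\F$, we can therefore generate the configuration by taking a new sample $\omega$ of $P$ and overwriting the exposed tiles. A monochromatic path of $\omega$ is called \emph{fresh}. The conditional probability of a fresh arm around an $\F$-measurable point is bounded by (F1).

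A \emph{spine} is a simple arc from $v$ to $w$ which lies in $B$ apart from its endpoints. It completes the frame to a simple curve from $a_\e$ to $b_\e$, which has a left and a right side. Clearly:
\begin{equation}\label{sides}
\text{an exposed tile not meeting the spine is blue if on the left, and yellow if on the right.}
\end{equation}
The \emph{standard spine} is $[v,z]\cup[z,w]$. The exposed tiles which meet it are within $O(\e)$ of the tips.

\begin{lem}\label{fresh}
\textup{(a)} A piece of the core which avoids $\del D_\e$, a spine, and the exposed tiles meeting that spine, is bordered by a fresh path.

\textup{(b)} If $|v-w|\le s$ and $r_0\e\le s\le t\le r$, then the core reaches distance $t$ from $v$ with conditional probability at most $C(s/t)^c$.
\end{lem}
\begin{proof}
The piece in (a) lies on one side, say on the left. By \eqref{sides}, the yellow tiles along it are not exposed. For (b), use the spine $[v,w]$ and apply (a) and (F1) to a crossing of $A(v;3s,t)$.
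\end{proof}

We will attach arms to the frame as follows. Suppose that $|v-w|\ge100s$. The distance from $v$ to $[z,w]$ is at least $|v-w|/2$, so $B(v,5s)$ misses $[z,w]$. Let $U_s$ be the disc of radius $s/2$ centred at the point of $[v,z]$ at distance $3s$ from $v$. Take two disjoint tubes of width $s/10$ in $A(v;s,5s)$ which avoid the standard spine. The tube $T_1$ leaves $U_s$ on the left and follows $\del B(v,2s)$ around $v$, until it is back in $B$ on the right of the spine. The tube $T_2$ does the same in the opposite direction along $\del B(v,4s)$. A path through $T_1$ must hit the frame, and it first does so from the left. By \eqref{sides} we get:
\begin{equation}\label{tubes}
\parbox{0.85\textwidth}{a fresh blue path from $U_s$ through $T_1$ joins the blue side of the frame, and a fresh yellow path from $U_s$ through $T_2$ joins the yellow side.}
\end{equation}

\subsection{One Mesoscopic Disc}\label{s:one}

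Let $B(z,3K\delta)\subset D$ and put
$$\ep:=e^{-1/\delta},\qquad B^+:=B(z,2K\delta),\qquad B:=B(z,r)\ \text{ with }\ r\in[2\delta,3\delta].$$
Any positive power of $\ep$, multiplied by any power of $1/\delta$, is $\negl$.

A \emph{$t$-seal} is a closed curve in $\overline{B(z,K\delta+t)}$ with non-zero winding number about $z$, which consists of a subarc of $\g[0,\sigma]$, a subarc of $\g[\tau,1]$, and two segments of length at most $t$. The subarcs may be run in either direction. Let $t_*$ be the infimum of those $t\in(0,\delta]$ for which a $t$-seal exists, and $t_*:=\delta$ if there is none. Moving the frame by a small distance $d$ turns a $t$-seal into a $(t+2d)$-seal, so $t_*$ is a continuous function of the frame. With $\chi(t):=\min\{1,(t-1)_+\}$ we define the \emph{weight}
$$g:=\chi\big(K|v-w|/\delta\big)\,\big(1-\chi(t_*/\ep)\big),$$
and $g:=0$ if $\g$ misses $\overline B$. If $g>0$, then $|v-w|>\delta/K$ and there is a $2\ep$-seal. If $|v-w|\ge2\delta/K$ and there is an $\ep$-seal, then $g=1$.

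\begin{lem}\label{conf}
On $\{g>0\}$, the core leaves $B^+$ with conditional probability $\negl$.
\end{lem}
\begin{proof}
Fix a $2\ep$-seal, and let $x_1,x_2$ be an endpoint of each of its two segments. Suppose that the core leaves $B^+$. Let $y$ be its last point on the standard spine before this happens, and consider its piece from $y$ to $\del B^+$. We claim that this piece comes within $2\ep$ of one of the points $x_1,x_2,v,w$.

This is clear if $y$ is a tip. Otherwise $[z,y]$ and the piece avoid the frame. Together they join $z$ to $\del B^+$, so one of them meets a segment of the seal. If the piece does, the claim holds. If $[z,y]$ does, then $y$ is within $2\ep$ of a tip, since the segments are within $2\ep$ of $\C\setminus B$.

Now apply Lemma~\ref{fresh}(a) to the part of the piece after its last visit to the $2\ep$-neighbourhood of the four points. We obtain a fresh arm from distance $3\ep$ to distance $\delta$ around one of them, and (F1) concludes the proof.
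\end{proof}

Next we define the decision. Let $S:=[z,w]$ be the \emph{slit}. (If $S$ contains a vertex or $z$ lies on an edge, we displace it infinitesimally by a fixed rule.) Let $Q$ be the component of $D_\e\setminus(\text{frame}\cup S)$ containing $B\setminus S$. It is a quad, that is, a simply connected domain with four sides. In cyclic order these are the blue side $\del_L$ and the yellow side $\del_R$, which meet at $v$, and the right and left sides $S_R$ and $S_L$ of the slit, which meet at $z$. Put
$$\xi:=\1\{\text{the core first arrives at $S$ from the right}\},\qquad m^\la:=E^\la_\e[\xi\mid\F].$$
Then $\xi=1$ if and only if $Q$ has a blue crossing from $\del_L$ to $S_R$. Otherwise it has a yellow crossing from $\del_R$ to $S_L$. In particular, given $\F$, the variable $\xi$ is increasing in the set of blue tiles.

For $s\ge r_0\e$, let $C^+$ and $C^-$ be the events that $A(x;s,2s)$ contains a blue and a yellow circuit, respectively. The variable
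$$\phi_{x,s}:=\1_{C^+}/P[C^+]-\1_{C^-}/P[C^-]$$
is increasing and centred, and it is bounded by (F1).

\begin{lem}\label{sens}
On $\{g>0\}$ the following holds, with $U:=U_{\delta/(100K)}$.

\textup{(a)} If $B(x,2s)\subset\frac12U$, then $\Cov(\xi,\phi_{x,s}\mid\F)\ge c_K\,\al_4^\e(s,\delta)$.

\textup{(b)} If $h\ge0$ and two fields satisfy $\la\ge\mu+h$ on $B(z,3K\delta)$, then
$$m^\la-m^\mu\ge c_K\,h\,\delta^2/\al_4^\e(\delta,1)-\negl.$$
\end{lem}
\begin{proof}
Besides $T_1$ and $T_2$, take two tubes which leave $U$ towards $z$, run inside $B$ on the right and on the left of the standard spine, and end just after crossing $S$ at different points. Since $|v-w|>\delta/K$, there is room for tubes of width $c_K\delta$. Let $H$ be the event that $B(x,s)$ is joined in $Q$ by blue paths to $\del_L$ and $S_R$, and by yellow paths to $\del_R$ and $S_L$. By (F3) and \eqref{tubes}, its conditional probability is at least $c_K\al_4^\e(s,\delta)$. On $H$, turning tiles blue so that $C^+$ occurs forces $\xi=1$. Turning tiles yellow so that $C^-$ occurs forces $\xi=0$.

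(a) No tile meeting $B(x,2s)$ is exposed. By the Harris inequality and Strassen's theorem, there is a coupling $\omega^-\le\omega\le\omega^+$ in which $\omega^\pm$ has law $P[\,\cdot\mid C^\pm]$. The covariance is the mean of $\xi(\omega^+)-\xi(\omega^-)$. This difference is non-negative, and it equals $1$ if $\omega\in H$.

(b) By Lemma~\ref{conf} we may, at a cost of $\negl$, replace $\la$ by $\mu$ on the tiles not meeting $B^+$. Then we interpolate linearly from $\mu$ to $\la$. Take $s=r_0\e$. On $H$, the value of $\xi$ can be switched by recolouring the boundedly many random tiles which meet $B(x,2s)$. Each colouring of these tiles has probability at least $c$. So one of them is pivotal with probability at least $c_K\al_4^\e(r_0\e,\delta)$. There are at least $c_K(\delta/\e)^2$ such discs in $\frac12U$ with disjoint sets of tiles. By Russo's formula and (F2), the derivative along the interpolation is at least
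$$c_K\,h\,u_\e\,(\delta/\e)^2\,\al_4^\e(r_0\e,\delta)\ \ge\ c_K\,h\,\delta^2/\al_4^\e(\delta,1).\qedhere$$
\end{proof}

\subsection{A Stability Lemma}\label{s:stab}

We now show that $\xi$ and $m^\la$ can be read off from an approximation of the path. We use the following observation twice.

\begin{lem}\label{cut}
Follow the interface from a corner of a quad whose two adjacent sides have opposite colours, and call the other two sides targets. Stop it before it reaches a target. Suppose that its tip is joined to one target by a simple path $J$ in the quad which is otherwise disjoint from the stopped interface. If the interface goes on to hit the other target first, then a monochromatic path in the quad joins $J$ to that other target. Apart from tiles meeting $J$ or the boundary of the quad, this path uses no tile bordering the stopped interface.
\end{lem}
\begin{proof}
If the other target is hit first, a monochromatic crossing joins it to the opposite side of the quad. The stopped interface together with $J$ separates these two sides. The crossing cannot cross the interface, so it meets $J$. After its last visit to $J$, it runs on that side of the stopped interface whose tiles have the other colour.
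\end{proof}

For $s\in[10\ep,20\ep]$, let $x_s$ be the first point of the core within distance $s$ of $S$. Let $d_s$ be the signed distance of $x_s$ from the line through $S$, positive on the right. Define
$$\hat\xi:=\frac1{10\ep}\int_{10\ep}^{20\ep}\frac{1+d_s/s}2\,ds\in[0,1].$$
The \emph{data} of a frame are its two tips and the compact set $(\text{frame}\cap B^+)\cup\del B^+$. We compare data by the maximum of the two distances between tips and the Hausdorff distance between the sets. The data range in a compact metric space.

\begin{lem}\label{stab}
\textup{(a)} On $\{g>0\}$ we have $E\big[|\xi-\hat\xi|\,\big|\,\F\big]=\negl$.

\textup{(b)} Consider two frames at the same mesh size, possibly for different $r$. If both have $g>0$ and their data are within distance $\ep$, then their values of $m^\la$ differ by $\negl$.
\end{lem}
\begin{proof}
Put $\rho:=\sqrt\ep$.

(a) We prove slightly more. Let $S'$ be a slit from $z$ to $w$ in $B$ which stays within $\ep$ of $S$, and which is straight except for at most one bend within $5\ep$ of $w$. Fix $s$. We claim that, with conditional probability $1-\negl$, we have $d_s=\pm s$ and the core first arrives at $S'$ from the corresponding side.

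If $x_s\in B(z,\rho)$, there is a fresh arm in $A(z;\rho,\delta)$. If $x_s\in B(w,\rho)$, the core has crossed $A(w;\rho,\delta/(4K))$ without meeting the standard spine, and Lemma~\ref{fresh}(a) gives a fresh arm. Both events have probability $\negl$.

Otherwise $d_s=\pm s$. Join $x_s$ to $S'$ by a segment $J$ perpendicular to $S$. It has length at most $21\ep$ and avoids the earlier part of the core. The disc $B(x_s,\rho/2)$ contains no exposed tile, and $S'$ cuts it in two. So, by Lemma~\ref{cut}, the core can first arrive at $S'$ from the other side only if tiles not yet seen form an arm in $A(x_s;22\ep,\rho/2)$. This has probability $\negl$. The claim follows, and (a) is the case $S'=S$.

(b) We use the same sample $\omega$ for both frames. For the first frame we use the standard spine. For the second we take the spine which agrees with it, except that at distance $4\ep$ from $v$ and from $w$ it turns straight towards the tips of the second frame. By the claim above, using this bent slit changes $\xi$ with probability $\negl$.

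Colour $S_R$ blue and $S_L$ yellow, and follow the interface $\beta$ of $\omega$ from $z$. For either frame, $\xi=1$ if and only if the interface from $z$ hits $\del_L$ before $\del_R$. Stop $\beta$ at the first point $x$ which is within $3\ep$ of the first frame or within $\rho$ of $v$ or $w$. Up to this time $\beta$ is the same for both frames. It has not crossed the seal, so $x\in B(z,(K+1)\delta)$.

If $x$ is within $\rho$ of a tip, then $\beta$ has crossed the annulus with radii $\rho$ and $\delta/(4K)$ around that tip. There it can touch at most one side of the slit, since the spine and the frame separate the two sides. So on one of its sides it is bordered by tiles throughout, and these form a fresh arm. This has probability $\negl$.

Otherwise $B(x,\rho/3)$ meets neither spine. As $\beta$ has crossed the two spines at the same moments, $x$ lies on the same side for both frames, say on the left. We can join $x$ to either frame by a path $J$ of diameter at most $4\ep$ inside the $3\ep$-neighbourhood of the first frame. This path avoids the earlier part of $\beta$ and ends on $\del_L$. By Lemma~\ref{cut}, $\xi=0$ requires a yellow path from $J$ to $\del_R$. It has to cross the spine, so it leaves $B(x,\rho/3)$. By \eqref{sides} it uses no exposed tile before doing so. Hence tiles not yet seen form an arm in $A(x;5\ep,\rho/4)$, which has probability $\negl$. So the two values of $\xi$ agree with probability $1-\negl$.
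\end{proof}

Fix a finite continuous partition of unity $(\psi_i)$ on the space of data, with supports of diameter at most $\ep$. Let $m_i^\la$ be the value of $m^\la$ at some lattice frame with $g>0$ and $\psi_i>0$, and let $m_i^\la:=0$ if there is no such frame. Put $\hat m^\la:=\sum_im_i^\la\psi_i$. By Lemma~\ref{stab}(b), $\hat m^\la=m^\la+\negl$ on $\{g>0\}$. Finally we average over the radius:
$$G_z:=\frac1\delta\int_{2\delta}^{3\delta}g\,dr,\qquad X^\la_z:=\frac1\delta\int_{2\delta}^{3\delta}g\,(\xi-m^\la)\,dr,\qquad \hat X^\la_z:=\frac1\delta\int_{2\delta}^{3\delta}g\,(\hat\xi-\hat m^\la)\,dr.$$
Then $|X_z^\la|\le G_z\le1$ and $E|X_z^\la-\hat X_z^\la|=\negl$. The variable $\hat X^\la_z$ is defined for every curve with endpoints outside $B^+$, and it has two further properties.

\emph{Continuity.} It is a linear combination of finitely many bounded continuous functions of the curve. Only the coefficients depend on $\e$ and $\la$, and they lie in $[-1,1]$. Indeed, for a fixed curve, $\sigma$ and $\tau$ are monotone in $r$. So, for all but countably many $r$, they coincide with the corresponding times for the open disc. For these $r$ the frame and the core are continuous at the given curve. The same argument applies to $x_s$ as a function of $s$. Dominated convergence gives the continuity of the averages.

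\emph{Locality.} It does not change if a piece of the curve which avoids $\overline{B^+}$ is replaced by another such piece, or if a final piece of this kind is removed. This is immediate from the definitions.

\begin{lem}\label{orth}
Under $P=P^\la_\e$, every bounded Lipschitz function $F$ of the curve satisfies
$$|E[X^\la_zF]|\le4K\delta\,\Lip(F)\,E[G_z]+\negl\,\|F\|_\infty.$$
Moreover, $E[X^\la_zX^\la_{z'}]=\negl$ if $|z-z'|>4K\delta$.
\end{lem}
\begin{proof}
Fix $r$, and let $\g^*$ be the path with its core replaced by the standard spine. It is $\F$-measurable, so for every bounded $F$,
$$E\big[g(\xi-m^\la)F(\g)\big]=E\big[g(\xi-m^\la)\big(F(\g)-F(\g^*)\big)\big].$$
By Lemma~\ref{conf} we may restrict to the event that the core stays in $B^+$, at a cost of $\negl\|F\|_\infty$. On this event $\g$ and $\g^*$ are within distance $4K\delta$, which gives the first bound. For $F=\hat X^\la_{z'}$ we have $F(\g)=F(\g^*)$ on this event, by locality. This gives the second bound.
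\end{proof}

\subsection{Many Mesoscopic Discs}\label{s:many}

Fix a disc $O$ of radius $R\le\frac12$ with $\overline{2O}\subset D$. With sums over $z\in O\cap\delta\Z^2$, put
$$W_\delta:=\sum_zG_z,\qquad Z^\la_\delta:=n_\delta^{-1/2}\sum_zX^\la_z,\qquad \hat Z^\la_\delta:=n_\delta^{-1/2}\sum_z\hat X^\la_z.$$
By (F1) and (F2), $c/\delta\le n_\delta\le C\delta^{c-2}$. A visit to $\overline{B(z,3\delta)}$ produces two arms up to distance $R$, so it has probability at most $C\al_2^\e(\delta,1)$. Therefore $E[W_\delta]\le Cn_\delta$. Each $z$ has at most $C_K$ neighbours $z'$ within distance $4K\delta$, and $E|X^\la_zX^\la_{z'}|\le E[G_z]$. So Lemma~\ref{orth} yields, under $P^\la_\e$,
\begin{equation}\label{moments}
E\big[(Z_\delta^\la)^2\big]\le C_K,\qquad |E[Z_\delta^\la F]|\le C_K\,\delta^c\,\big(\Lip(F)+\|F\|_\infty\big).
\end{equation}
For the second bound we used $\delta\sqrt{n_\delta}\le C\delta^c$.

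\begin{lem}\label{count}
For every $q>0$ there are $K$ and $c_q>0$ such that
$$P\big[\g\text{ meets }\tfrac12O\text{ and }W_\delta<c_q\,n_\delta\big]\le q.$$
\end{lem}
\begin{proof}
Let $N$ be the number of $z\in O\cap\delta\Z^2$ such that $\g$ meets $B(z,\delta)$.

\emph{Step 1: many discs are visited.} We show that for some $c_q>0$,
\begin{equation}\label{many}
P\big[\g\text{ meets }\tfrac12O\text{ and }N<2c_q\,n_\delta\big]\le q/2.
\end{equation}
Condition on the frame of the disc $O$ itself. By Lemma~\ref{fresh}(b), we can fix $\rho>0$ so that, with probability at most $q/4$, the path meets $\frac12O$ while $|v-w|<\rho$. So assume $|v-w|\ge\rho$, and let $s=10^{-j}\rho$ with $2\le j\le J$.

For $z\in\frac14U_s\cap\delta\Z^2$, let $H_z$ be the event that $B(z,\delta/2)$ has a fresh blue arm through $T_1$ and a fresh yellow arm through $T_2$, as in (F3). By \eqref{tubes}, $H_z$ forces the path to meet $B(z,\delta)$. By (F2) and (F3), $P[H_z]\asymp\al_2^\e(\delta,s)$. For two points at distance $d>0$, independence in disjoint annuli and (F2) give
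$$P[H_z\cap H_{z'}]\le C\,\al_2^\e(\delta,d)^2\,\al_2^\e(d,s)\le C\,\al_2^\e(\delta,s)^2\,s/d.$$
The sum of $s/d$ over all pairs is at most $C(s/\delta)^4$. So the number of events $H_z$ which occur has mean of order $(s/\delta)^2\al_2^\e(\delta,s)\ge s^2n_\delta$, and its second moment is at most $C$ times the squared mean. By the Paley-Zygmund inequality, this number exceeds $cs^2n_\delta$ with probability at least $c$. These events are independent for different $j$, since the annuli $A(v;s,5s)$ are disjoint. Choosing $J$ with $(1-c)^{J-1}\le q/4$ proves \eqref{many}.

\emph{Step 2: most visited discs have full weight.} We show that for every $z$ and $r$,
\begin{equation}\label{bad}
P\big[\g\text{ meets }B(z,\delta)\text{ and }g<1\big]\le CK^{-c}\,\al_2^\e(\delta,1).
\end{equation}
If $|v-w|<2\delta/K$, the core has to travel a distance $\delta$ from $v$ to reach $B(z,\delta)$. By Lemma~\ref{fresh}(b), this case obeys the bound in \eqref{bad}. It remains to treat the case without an $\ep$-seal.

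Let $\ell^-$ be the piece of $\g$ from its last visit to $\del B(z,K\delta)$ before $\sigma$ up to $\sigma$. Let $\ell^+$ be the piece from $\tau$ up to the next visit to that circle. Suppose that some blue tile borders both $\ell^-$ and $\ell^+$, and that some yellow tile does too. Join $\ell^-$ to $\ell^+$ by an arc through each of these tiles. Each arc, together with the part of $\g$ between its endpoints, bounds a region. One region lies on the left of $\g$ and the other on the right, and both boundaries contain the core. The difference of the two boundaries, each oriented along $\g$, is a closed curve consisting of the two arcs and of subarcs of $\ell^-$ and $\ell^+$. It winds once around each point of the core other than the tips. Such a point lies in $B(z,\delta)$, and the closed curve avoids this disc. So it winds once around $z$, and straightening the two arcs gives an $\ep$-seal.

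Hence, if there is no $\ep$-seal, then for one of the two colours the tiles along $\ell^-$ and those along $\ell^+$ are disjoint. This gives three disjoint arms in $A(z;4\delta,K\delta/2)$, not all of the same colour. By Reimer's inequality \cite{rei}, (F1) and (F2), their probability is at most $CK^{-c}\al_2^\e(\delta,K\delta)$. Independently, there are two arms in $A(z;K\delta,R)$. Now (F2) proves \eqref{bad}.

By \eqref{bad}, $E[(N-W_\delta)_+]\le CK^{-c}n_\delta$. For large $K$, Markov's inequality bounds the probability of $N-W_\delta>c_qn_\delta$ by $q/2$. Together with \eqref{many} this proves the lemma.
\end{proof}

\subsection{The Arm Inequality}\label{s:arm}

We now prove Theorem~\ref{arm}, which states that $\kappa(r,R)\le C(r/R)^\zeta$. Take $\la=0$, $D=B(0,2)$ and $O=B(0,\frac12)$. By (F1), the path meets $\frac12O$ with probability at least $c$. So Lemma~\ref{count} provides a $K$ for which $E[W_\delta]\ge cn_\delta$. We keep this $K$, absorb it into the constants, and write $Z_\delta:=Z^0_\delta$.

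\emph{Step 1: a common test variable.} Let $r_0\e\le s\le c\delta$. For $x\in10s\Z^2\cap B(0,1)$, let $\mathcal T_x$ be the set of tiles meeting $B(x,2s)$. Let $Y_x$ be the indicator that the path meets a tile of $\mathcal T_x$. It does not depend on the colours in $\mathcal T_x$. Put
$$\Phi:=n_s^{-1/2}\sum_xY_x\,\phi_{x,s}.$$
For $x\ne x'$, consider the event that the path meets first $\mathcal T_x$ and later $\mathcal T_{x'}$. Neither this event nor $\phi_{x,s}$ depends on the colours in $\mathcal T_{x'}$. So the terms of $\Phi$ are orthogonal, and $E[\Phi^2]\le C$.

If $F$ is a function of the path, then $F(1-Y_x)$ does not depend on the colours in $\mathcal T_x$ either. Hence $E[FY_x\phi_{x,s}]=E[F\phi_{x,s}]$. It follows that
$$E[Z_\delta\Phi]=(n_\delta n_s)^{-1/2}\sum_z\frac1\delta\int_{2\delta}^{3\delta}E\Big[g\sum_x\Cov(\xi,\phi_{x,s}\mid\F)\Big]dr.$$
All these covariances are non-negative by the Harris inequality. By Lemma~\ref{sens}(a), at least $c(\delta/s)^2$ of them exceed $c\al_4^\e(s,\delta)$ when $g>0$. Since $n_s\le C(\delta/s)^2\al_2^\e(s,\delta)\,n_\delta$ by (F2), we conclude that
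\begin{equation}\label{corr}
E[Z_\delta\Phi]\ge c\,(n_\delta/n_s)^{1/2}(\delta/s)^2\al_4^\e(s,\delta)\ge c\,\kappa^\e(s,\delta).
\end{equation}

\emph{Step 2: different scales are nearly orthogonal.} Fix a small $\delta$. Up to an error $\negl$ in $L^2$, the variable $Z_\delta$ is a linear combination, with bounded coefficients, of finitely many fixed bounded continuous functions. On a compact set of curves, each of these is a uniform limit of Lipschitz functions with the same bound. So by (F4) there is $L_\delta$ such that, for all small $\e$, we have $\|Z_\delta-F\|_2\le\delta$ for some $F$ with $\Lip(F)+\|F\|_\infty\le L_\delta$. By \eqref{moments}, for any small $\delta'$ and all small $\e$,
$$|E[Z_\delta Z_{\delta'}]|\le C\delta+CL_\delta(\delta')^c.$$
Given $n$, we can thus choose successively $\delta_1>\dots>\delta_n$, and then $\e_0$, such that $|E[Z_{\delta_i}Z_{\delta_j}]|\le1/n$ for all $i\ne j$ and $\e\le\e_0$. Then $\|\sum_iZ_{\delta_i}\|_2\le C\sqrt n$. From \eqref{corr} and the Cauchy-Schwarz inequality we get
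$$\min_i\kappa^\e(s,\delta_i)\le C_1/\sqrt n\qquad\text{for }\e\le\e_0\text{ and }r_0\e\le s\le c\delta_n,$$
where $C_1$ does not depend on $n$.

\emph{Step 3: iteration.} By (F2) there is $C_0\ge1$ with $\kappa(r,R)\le C_0\,\kappa(r,d)\,\kappa(d,R)$ for $r_0\le r\le d\le R$. Fix $n$ with $C_1/\sqrt n\le1/(2C_0)$. Fix $s\le\min\{c\delta_n,\delta_n/2,r_0\e_0\}$ and put $L:=\delta_1/s$. For any $r\ge r_0$, Step 2 with $\e=s/r$ gives some $d\in[2r,Lr]$ with $\kappa(r,d)\le1/(2C_0)$. Consequently, if $R\ge Lr$, then $\kappa(r,R)\le\frac12\kappa(d,R)$. We can repeat this at least $\log_L(R/r)-1$ times before the ratio of the radii drops below $L$. At that point $\kappa\le L$, because $\al_4\le\al_2\le1$. This proves Theorem~\ref{arm} with $\zeta=\log2/\log L$.\qed

\subsection{Continuum Limit}\label{s:lim}

Consider all discs $O$ as in Section~\ref{s:many} with rational centre and radius, all constant fields $\mu\in\mathbb Q$, all $K$, and all sufficiently small $\delta\in\{2^{-j}:j\ge1\}$. By diagonal extraction, choose the subsequence $(\e_k)$ so that all the coefficients $n_\delta^{-1/2}$ and $m_i^\mu$ converge. Then $\hat Z^\mu_\delta$ converges uniformly to a function $T^{\mu,O,K}_\delta$, which is continuous on the closed set of curves with endpoints outside $2O$. On all other curves we set it to zero. Define the Borel set
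$$\mathcal R(O,\mu):=\bigcup_K\big\{T^{\mu,O,K}_\delta>\delta^{-\zeta/2}\text{ for infinitely many }\delta\big\}.$$

\begin{lem}\label{test}
Let $\la_k$, $\la$ and $\G$ be as in Theorem~\ref{main}.

\textup{(a)} If $\sup_{2O}\la<\mu$, then $\G[\mathcal R(O,\mu)]=0$.

\textup{(b)} If $\inf_{2O}\la>\mu$, then $\G$-almost every curve which meets $\frac12O$ belongs to $\mathcal R(O,\mu)$.
\end{lem}
\begin{proof}
Under $P^{\la_k}_{\e_k}$ with $k$ large, Lemma~\ref{stab} gives
\begin{equation}\label{split}
\hat Z^\mu_\delta=Z^{\la_k}_\delta+n_\delta^{-1/2}\sum_z\frac1\delta\int_{2\delta}^{3\delta}g\,(m^{\la_k}-m^\mu)\,dr+\mathcal E,\qquad\|\mathcal E\|_2=\negl.
\end{equation}
By \eqref{moments} and Chebyshev's inequality, $|Z^{\la_k}_\delta+\mathcal E|\le\frac14\delta^{-\zeta/2}$ except with probability $C_K\delta^\zeta$.

(a) By Lemma~\ref{sens}(b) with $h=0$ and the two fields exchanged, the middle term of \eqref{split} is at most $\negl$. We let $k\to\infty$ along a subsequence converging to $\G$. The Portmanteau theorem gives $\G[T_\delta^{\mu,O,K}>\delta^{-\zeta/2}]\le C_K\delta^\zeta$. For every $K$ this is summable in $\delta$, and the Borel-Cantelli lemma applies.

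(b) There is $h>0$ with $\la_k\ge\mu+h$ on $2O$ for all large $k$. Given $q>0$, take $K$ and $c_q$ from Lemma~\ref{count}. Suppose that $W_\delta\ge c_qn_\delta$. By Lemma~\ref{sens}(b) and Theorem~\ref{arm}, the middle term of \eqref{split} is then, up to $\negl$, at least
$$c_K\,h\,c_q\,\frac{\delta^2\sqrt{n_\delta}}{\al_4^\e(\delta,1)}=\frac{c_K\,h\,c_q}{\kappa^\e(\delta,1)}\ge c_K'\,h\,c_q\,\delta^{-\zeta}.$$
For small $\delta$ this exceeds $4\delta^{-\zeta/2}$. Meeting the open disc $\frac12O$ is an open condition, so the Portmanteau theorem yields
$$\G\big[\g\text{ meets }\tfrac12O\text{ and }T^{\mu,O,K}_\delta<2\delta^{-\zeta/2}\big]\le q+C_K\delta^\zeta.$$
By Fatou's lemma, the curves which meet $\frac12O$ and are not in $\mathcal R(O,\mu)$ have measure at most $q$. Since $q$ was arbitrary, (b) follows.
\end{proof}

We can now define
$$\Lambda(\g,x):=\inf_n\ \sup\big\{\mu\in\mathbb Q:\ \g\in\mathcal R(O,\mu)\text{ for some rational }O\text{ with }\overline{2O}\subset D\cap B(x,1/n)\big\}.$$
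This is a Borel function. The last assertion of Theorem~\ref{main} follows from the locality of $\hat X^\mu_z$.

Almost surely the conclusions of Lemma~\ref{test} hold for all rational $O$ and $\mu$ at once. Since $\la$ is continuous, (a) gives $\Lambda(\g,x)\le\la(x)$ for all $x\in\overline D$. Likewise (b) gives $\Lambda(\g,x)\ge\la(x)$ for all $x$ in the closure of $\g\cap D$.

It remains to see that this closure is the whole curve. Near a fixed point $y\in\del D\setminus\{a,b\}$ the boundary has only one colour. So a path which comes close to $y$ carries an arm of the other colour, and by (F1) the limit curve almost surely avoids $y$. It thus avoids a countable dense subset of $\del D$, and no non-constant piece of it can lie in $\del D$. The proof of Theorem~\ref{main} is complete.\qed

\section{Consequences for Fields and Scaling Maps}\label{s:cons}

Theorem~\ref{main} says that the path sees the field wherever it goes. The next statement complements this: it sees nothing of the field at positive distance from itself.

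\begin{corol}
Let $\mu,\la$ be continuous fields and $H:=\{\mu\ne\la\}$. Suppose that $\G^\mu_{\e_k}\to\G^\mu$ and $\G^\la_{\e_k}\to\G^\la$ weakly. Then $\G^\mu$ and $\G^\la$ are mutually singular on the curves which meet $H$, and they coincide on the curves which avoid $\overline H$.
\end{corol}
\begin{proof}
Pass to a subsequence as in Theorem~\ref{main}. On a curve meeting $H$, the function $\Lambda(\g,\cdot)$ cannot equal both $\mu$ and $\la$. This proves the first claim.

The probability of a given lattice path depends only on the tiles bordering it. So, for small $\e$, the measures $\G^\mu_\e$ and $\G^\la_\e$ give the same integral to any bounded continuous function supported on the curves at a fixed positive distance from $H$. Letting $k\to\infty$ proves the second claim.
\end{proof}

On the triangular lattice, Aumann \cite{aum} deduced singularity under scaling maps from a ratio limit theorem for the four-arm probability. For scale factors far from one, no such theorem is needed.

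\begin{corol}
There is $t_0>1$ with the following property. Let $f(x)=tx$ with $t\ge t_0$ or $0<t\le1/t_0$, and let $\mu\ne0$ be a constant. Suppose that the laws of the paths with parameter $\mu$ converge to $\G^\mu$ in $D_{\e_k}$, and to $\tilde\G^\mu$ in $f(D_{\e_k})$ with mesh size $t\e_k$. Then $f(\G^\mu)$ and $\tilde\G^\mu$ are mutually singular.
\end{corol}
\begin{proof}
The image under $f$ of the first model has mesh size $t\e_k$ and parameter $\mu\,u_{\e_k}/u_{t\e_k}$. For $t>1$ and small $\e$, (F2) gives
$$u_{t\e}/u_\e\asymp t^2\,\al_4^\e(1/t,1)\in[c\,t^c,t^2].$$
Exchanging the two mesh sizes gives the corresponding bounds for $t<1$. So, if $t_0$ is large, the parameters $\mu\,u_{\e_k}/u_{t\e_k}$ converge along a subsequence to a real number different from $\mu$. Corollary~\ref{germ} applies in $f(D)$.
\end{proof}

All our comparisons are between limits taken on one lattice along one sequence of mesh sizes. We do not know whether two limits on different lattices, or along unrelated sequences, must always be either equal or mutually singular.

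\end{document}
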